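\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fkm}{\mathfrak{m}}
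\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Ulrich modules over rational surface singularities]{Ulrich modules over rational and quotient surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima and Yoshida described the Ulrich modules over a cyclic quotient surface singularity in terms of special Cohen--Macaulay modules, and bounded their number. We extend their description to modules of any rank over any rational surface singularity. We then determine which nearly Gorenstein rational surface singularities have finitely many indecomposable Ulrich modules. Finally, we compute the exact number of these modules for every complex quotient surface singularity, and obtain the optimal upper bound.
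\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fkm,\Bbbk)$ be a Cohen--Macaulay (= CM) local ring. The minimal number of generators $\mu(M)$ of a maximal Cohen--Macaulay (= MCM) module $M$ is at most its multiplicity $e(M)$, and $M$ is called an \emph{Ulrich module} when the two are equal \cite{BHU}. We study how to describe and count these modules when $R$ is a rational surface singularity. We write $\sfN(R)$ for the number of isomorphism classes of indecomposable Ulrich modules.

Let $E_1,\dots,E_r$ be the exceptional curves of the minimal resolution $X$, and let $Z$ be the fundamental cycle. Wunram \cite{Wun} attached to each $E_i$ an indecomposable \emph{special} CM module $M_i$. The duals $M_i^*$ are Ulrich modules (see \cite{IW,KT}), so that $\sfN(R)\ge r$. The following results are closest to ours.
\begin{itemize}
\item For a cyclic quotient singularity, Nakajima and Yoshida \cite[Theorems 3.6, 3.7 and 4.5]{NY} expressed the classes of the indecomposable Ulrich modules as alternating sums of the classes of the $M_i$, and proved that $\sfN(R)\le 2^{r-1}$. They also observed that an individual non-cyclic quotient can be examined with its Auslander--Reiten quiver.
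\item Over a ring of minimal multiplicity, Kobayashi and Takahashi \cite{KT} showed that every Ulrich module is a quotient of a sum of copies of $\Omega^{\dim R}\Bbbk$. They asked whether $\sfN(R)$ is finite for all rational surface singularities.
\item Dao, Dey and Dutta \cite{DDD} characterized the cyclic quotients with $\sfN(R)\le2$ by a splitting property.
\end{itemize}

In the cyclic case all indecomposable MCM modules have rank one and $Z$ is reduced. Both properties fail in general. Our first theorem shows that the description by alternating sums persists nevertheless.

\begin{thm}[= Theorems \ref{resolution}, \ref{rankone} and \ref{rankonebound}]
Let $R$ be any rational surface singularity.
\begin{enumerate}
\item An MCM module $M$ is Ulrich if and only if there is an exact sequence $0\to P^1\to P^0\to M\to0$ in which $P^0$ and $P^1$ are direct sums of copies of $M_1^*,\dots,M_r^*$.
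\item The Ulrich modules of rank one are given by explicit sequences of vertices of the dual graph. There are at most $2^{r-1}$ of them, with equality if and only if $Z$ is reduced and $Z\cdot E_i<0$ for all $i$.
\end{enumerate}
\end{thm}

In higher rank there can be infinitely many indecomposable Ulrich modules. We decide when this happens for nearly Gorenstein singularities. Apart from the cyclic quotients, all of these have a non-reduced fundamental cycle, and their graphs can have arbitrarily many ends \cite{MOWY}.

\begin{thm}[= Theorems \ref{reduction} and \ref{finite}]
Let $R$ be a nearly Gorenstein rational surface singularity over $\CC$. Delete from the dual graph the one or two vertices with $(K_X+Z)\cdot E_i\ne0$, and replace every self-intersection number less than $-3$ by $-3$. Then $\sfN(R)$ is finite if and only if every connected component of the resulting graph is the graph of a quotient singularity.
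\end{thm}

Finally, we solve the counting problem for all quotient singularities.

\begin{thm}[= Theorem \ref{count} and Corollary \ref{bound}]
For every quotient surface singularity over $\CC$, the number $\sfN(R)$ is given in terms of the dual graph by the explicit formulas of Theorem \ref{count}. In the non-cyclic case,
\[
\sfN(R)\le 2^{r-1}+\binom{2^{r-3}}{2},
\]
and this bound is attained for every $r\ge4$.
\end{thm}

Section \ref{prelim} collects known facts. In Section \ref{rational} we treat arbitrary rational singularities, in Section \ref{nearly} the nearly Gorenstein ones, and in Section \ref{quotient} the quotient singularities. Section \ref{further} records what we leave open.

\subsection*{Notations}
The ring $R$ is a complete, non-regular, two-dimensional rational singularity with algebraically closed coefficient field $\Bbbk$. In Sections \ref{stars}, \ref{finiteness} and \ref{quotient} we assume $\Bbbk=\CC$; elsewhere the characteristic is arbitrary. Let $\pi\colon X\to\Spec R$ be the minimal resolution, $\Gamma$ its dual graph, and $U=X\setminus\bigcup E_i$. We put $e=e(R)$, $Z=\sum z_iE_i$, $\Lambda=\omega_X(Z)$, and
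\[
b_i=-E_i^2,\qquad d_i=-Z\cdot E_i,\qquad w_i=\Lambda\cdot E_i=(Z-E_i)\cdot E_i-2 .
\]
A \emph{bundle} is a locally free coherent sheaf, and \emph{generated} means generated by global sections. We denote duals of modules by $(-)^*$ and duals of bundles by $(-)^\vee$.

\section{Preliminaries}\label{prelim}

We use the following facts freely \cite{Art,Lip}. We have $\fkm\cO_X=\cO_X(-Z)$, $H^0(\cO_Z)=\Bbbk$, $e=-Z^2=\mu(\fkm)-1$, and $\chi(\cO_D)\ge1$ for every cycle $D>0$. Degrees on the $E_i$ identify $\operatorname{Pic}X$ with $\ZZ^r$. Nef line bundles, such as $\omega_X$, are generated.

Since $H^2$ vanishes on $X$, the functor $H^1$ is right exact. Hence the condition $H^1(\cF)=0$ passes to quotients and to tensor products with generated sheaves. By Nakayama's lemma it is equivalent to $H^1(\cF|_Z)=0$.

\subsection{Special Cohen--Macaulay modules}
For an MCM module $M$ put $\wt M=\pi^*M/\mathrm{torsion}$. Sheaves of this form are called \emph{full}.

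\begin{thm}[\cite{AV,Esn,Wun}; see also \cite{VdB}]\label{full}
\leavevmode
\begin{enumerate}
\item $\wt M$ is a bundle, $H^0(\wt M)=M$, and $\mu(M)=\rank M+c_1(\wt M)\cdot Z$.
\item If a bundle $\cF$ satisfies $H^1(\cF^\vee\otimes\omega_X)=0$, then $H^0(\cF)=H^0(U,\cF)$, and this module is MCM. A bundle is full if and only if it satisfies this vanishing and is generated.
\item The indecomposable full sheaves with $H^1(\wt M^\vee)=0$ are $\cO_X$ and $\wt M_1,\dots,\wt M_r$, where $\rank M_i=z_i$ and $c_1(\wt M_i)\cdot E_j=\delta_{ij}$.
\end{enumerate}
\end{thm}

Put $\cP_i=\wt M_i^\vee$, so that $H^0(\cP_i)=M_i^*$.

\begin{thm}[{\cite[Sections 3.1, 3.2 and 3.5]{VdB}}]\label{tilting}
The bundle $\cO_X\oplus\bigoplus\cP_i$ induces a derived equivalence between $X$ and the endomorphism ring of this bundle. The finitely generated modules correspond to certain complexes with cohomology in degrees $-1$ and $0$, and these include all coherent sheaves with $H^1=0$. The indecomposable projective objects are $\cO_X$ and the $\cP_i$. Their simple tops are $\omega_Z[1]$ and $\cO_{E_i}(-1)$, respectively.
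\end{thm}

Let $\cN$ be the category of coherent sheaves with $H^0=H^1=0$. It is closed under kernels and cokernels. Its objects are supported on exceptional curves and have no non-zero subsheaf of finite length. By Theorem \ref{tilting}, a non-zero object of $\cN$ is a quotient of a sum of $\cP_i$'s, and it maps onto some $\cO_{E_i}(-1)$.

If $H^1(\cF)=0$, then the quotient $\sfC(\cF)$ of $\cF$ by the subsheaf generated by $H^0(\cF)$ lies in $\cN$. Every map from $\cF$ to an object of $\cN$ factors uniquely through $\sfC(\cF)$. We obtain the following.

\begin{lem}\label{generated}
A bundle $\cF$ with $H^1(\cF)=0$ is generated if and only if every $\cF|_{E_i}$ is generated.
\end{lem}

\subsection{Star-shaped graphs}\label{stars}
We write $B=[b_1,\dots,b_s]$ for a chain of curves with self-intersection numbers $-b_u$. Inside such brackets, $2^k$ stands for $k$ entries equal to $2$. The $i$-series of $B$ is defined by $i_{s+1}=0$, $i_s=1$ and $i_{u-1}=b_ui_u-i_{u+1}$. Its determinant is $\alpha=i_0$, and we put $\rho=1-i_1/\alpha$. If $l$ is the first index with $b_l\ge3$, or $l=s$ when there is none, then
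\begin{equation}\label{block}
i_u/\alpha=1-u\rho\quad(0\le u\le l),\qquad 0<1-l\rho\le\rho .
\end{equation}
Let $\ell$ be a line bundle with degrees $c_u$ near $B$, that is, on the formal neighbourhood of $B$. Write $c(I)=\sum_{u\in I}c_u$. Duality on the reduced chain gives
\begin{equation}\label{interval}
H^1(\ell)=0\iff c(I)\ge-1\text{ for every interval }I .
\end{equation}

We write $\langle b;B_1,B_2,B_3\rangle$ for the graph with a central curve $E_0$, $E_0^2=-b$, and three chains $B_j$, called legs and read outwards. The ring $R$ is a quotient singularity if and only if $\Gamma$ is a chain or such a star with $\sum1/\alpha_j>1$ \cite{Bri}. We call these graphs \emph{quotient graphs}.

Suppose that $\Gamma=\langle b;B_1,B_2,B_3\rangle$, and let $g\colon X\to Y$ contract the legs to cyclic quotient singularities $p_1,p_2,p_3$. Reflexive sheaves on $Y$ are the same as bundles on the associated smooth orbifold $\cY$. The curve $\XX\subset\cY$ over $E_0$ is a weighted projective line of type $(\alpha_1,\alpha_2,\alpha_3)$ \cite{GL}.

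For $t_j\in\frac1{\alpha_j}\ZZ$, let $\cO(a;t_1,t_2,t_3)$ be the line bundle on $\XX$ of the divisor $a\cdot\mathrm{pt}+\sum t_jp_j$. It has degree $a+\sum t_j$, and its direct image on $E_0$ has degree $a+\sum\lfloor t_j\rfloor$. The conormal bundle and the canonical bundle of $\XX$ are
\[
L=\cO(b-3;\rho_1,\rho_2,\rho_3),\qquad \omega_\XX=\cO(1;-1/\alpha_1,-1/\alpha_2,-1/\alpha_3).
\]
We omit the sign $\otimes$ for twists on $\XX$.

Locally at $p_j$, a bundle on $\XX$ or $\cY$ is a sum of line bundles. We call the corresponding numbers $t_j$ modulo $\ZZ$, represented in $[0,1)$, its \emph{weights} at $p_j$. For a line bundle $\ell$ near a leg, the reflexive hull of $g_*\ell$ has weight $\sum c_ui_u/\alpha$. We call this the weight of $\ell$. Full sheaves near a leg are sums of line bundles, and distinct full line bundles have distinct weights.

\section{Ulrich modules for rational cases}\label{rational}

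We call a bundle $\cF$ \emph{acyclic on} a cycle $D$ if $H^0(\cF|_D)=H^1(\cF|_D)=0$. This is the usual condition for Ulrich sheaves on a curve \cite{ESW}, up to a twist. Since $\omega_Z=\Lambda|_Z$, a bundle $\cF$ is acyclic on $Z$ if and only if $H^1(\cF)=H^1(\cF^\vee\otimes\Lambda)=0$.

\begin{prop}\label{acyclic}
\leavevmode
\begin{enumerate}
\item An MCM module $M$ is Ulrich if and only if $H^1(\wt M(Z))=0$. In this case $\wt M(Z)$ is acyclic on $Z$.
\item If $\cF$ is acyclic on $Z$, then $M=H^0(\cF)=H^0(U,\cF)$ is Ulrich. Moreover, $\cF=\wt M(Z)$ if and only if $\cF|_{E_i}$ is generated whenever $d_i=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $H^0(\wt M)=H^0(\wt M(Z))$ and $H^1(\wt M)=0$. Hence $H^0(\wt M(Z)|_Z)=0$. On the other hand, $\chi(\wt M(Z)|_Z)=\mu(M)-e\rank M$ by Theorem \ref{full}(1).

(2) Theorem \ref{full}(2) applies to $\cF(-Z)$. Thus $H^0(\cF(-Z))=H^0(\cF)=H^0(U,\cF)$ is MCM. Choose $x,y\in\fkm$ generating $\cO_X(-Z)$; they generate a reduction of $\fkm$. The Koszul sequence
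\[
0\to\cF\to\cF(-Z)^{\oplus2}\to\cF(-2Z)\to0
\]
and the vanishing of $H^1(\cF)$ give $\fkm M\subset H^0(\cF(-2Z))=(x,y)M$. So $M$ is Ulrich. All summands of $\cF|_{E_i}$ have degree at least $-1$, so the last assertion follows from Lemma \ref{generated} applied to $\cF(-Z)$.
\end{proof}

\begin{thm}\label{resolution}
An MCM module $M$ is Ulrich if and only if there is an exact sequence
\[
0\to\bigoplus_{i=1}^r(M_i^*)^{\oplus\beta_i^1}\to\bigoplus_{i=1}^r(M_i^*)^{\oplus\beta_i^0}\to M\to0 .
\]
If $\wt M(Z)|_{E_i}=\bigoplus_k\cO(a_k)$, one can take $\beta^0_i=\#\{k\mid a_k=-1\}$ and $\beta_i^1=\sum_k\max(a_k,0)$.
\end{thm}

\begin{proof}
Let $M$ be Ulrich and put $\cF=\wt M(Z)$. Take a minimal projective resolution of $\cF$ in the module category of Theorem \ref{tilting}. The multiplicity of $\cO_X$ in its $n$-th term is
\[
\dim\Ext^n(\cF,\omega_Z[1])=h^{n+1}(\cF^\vee\otimes\omega_Z)=0 .
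\]
The multiplicity of $\cP_i$ is $h^n(\cF^\vee\otimes\cO_{E_i}(-1))$. This is the stated number $\beta_i^n$ for $n=0,1$, and it is zero for $n\ge2$. The resolution is therefore a short exact sequence of sheaves. Since $H^1(\cP_i)=0$, it remains exact after taking sections.

Conversely, $\Ext^n(\cP_i,\omega_Z[1])=0$ for all $n$, so $\cP_i$ is acyclic on $Z$ and $M_i^*$ is Ulrich. A sequence $0\to P^1\to P^0\to M\to0$ as in the statement then gives $\mu(M)\ge\mu(P^0)-\mu(P^1)=e\rank M$.
\end{proof}

Reflexive modules of rank one are classified in \cite{NR}. The Ulrich modules among them have the following combinatorial description.

\begin{dfn}
A sequence $(k_1,\dots,k_n)$ of vertices of $\Gamma$ is \emph{admissible} if, between any two consecutive occurrences of a vertex $i$, there are exactly $b_i$ entries adjacent to $i$. Its \emph{content} is $\sum E_{k_t}$. Its \emph{degree vector} $c$ is defined by letting $c_i+1$ be the number of entries adjacent to $i$ before the first occurrence of $i$.
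\end{dfn}

When all $b_i$ equal $2$, this is Stembridge's condition for minuscule elements of Weyl groups \cite{Ste}.

\begin{thm}\label{rankone}
The Ulrich modules of rank one correspond bijectively to those degree vectors $c$ of admissible sequences of content $Z$ that satisfy $c_i\ge0$ whenever $d_i=0$. The module attached to $c$ has divisor class $\sum c_i[\det M_i]$.
\end{thm}

\begin{proof}
By Proposition \ref{acyclic}, it suffices to prove the following for every cycle $D>0$. A line bundle $\ell$ is acyclic on $D$ if and only if its degrees on the components of $D$ form the degree vector of an admissible sequence of content $D$.

A sequence of content $D$ gives a filtration of $\ell|_D$ with factors
\[
\ell(-E_{k_1}-\dots-E_{k_{t-1}})|_{E_{k_t}} .
\]
All factors have degree $-1$ exactly when the sequence is admissible and its degree vector is that of $\ell$. In this case $\ell$ is acyclic on $D$.

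Conversely, let $\ell$ be acyclic on $D$. Then $\ell\cdot D=-\chi(\cO_D)<0$, so $\ell\cdot E_i<0$ for some $E_i\le D$. As $H^1(\ell|_{E_i})=0$, this degree is $-1$. Hence $\ell(-E_i)$ is acyclic on $D-E_i$, and we conclude by induction.
\end{proof}

If $D$ is reduced and connected, an admissible sequence is any ordering of its components. Orient each edge from the earlier vertex to the later one. Then $c_i+1$ is the indegree of $i$. Every orientation of a tree arises in this way and is determined by its indegrees. So the degree vectors correspond bijectively to the orientations.

\begin{thm}\label{rankonebound}
There are at most $2^{r-1}$ Ulrich modules of rank one. Equality holds if and only if $Z$ is reduced and $d_i>0$ for all $i$.
\end{thm}

\begin{proof}
If $Z$ is reduced, we are counting the orientations of $\Gamma$ in which no vertex with $d_i=0$ is a source, and the assertion follows.

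Let $a(D)$ be the number of degree vectors of content $D$. It remains to show that $a(D)<2^{s-1}$ whenever $D$ is non-reduced and connected with $s$ components. We use induction on $D$, and may assume $a(D)>0$.

Since $(K_X+D)\cdot D<0$, some $E_i\le D$ satisfies $\eta:=D'\cdot E_i\le1$, where $D'=D-E_i$. Let $\ell$ be acyclic on $D$. Then $\ell|_{E_i}$ is a quotient of $\ell|_D$ and $\ell(-D')|_{E_i}$ is a subsheaf, so $-1\le\ell\cdot E_i\le\eta-1$. Thus $\eta\in\{0,1\}$, and one of these two inequalities is an equality. Put $\ell'=\ell(-E_i)$ if $\ell\cdot E_i=-1$, and $\ell'=\ell$ otherwise. Then $\ell'$ is acyclic on $D'$.

If $E_i\not\le D'$, then $E_i$ is an end of the support of $D$. So $D'$ is connected and non-reduced, and $a(D)\le2a(D')<2^{s-1}$.

If $E_i\le D'$, then $\ell'\cdot E_i$ is $b_i-1>0$ in the first case and $0$ in the second. Hence $\ell\mapsto\ell'$ is injective on degree vectors. This finishes the proof unless $D'$ is reduced. In that case $E_i$ has $b_i+\eta\ge2$ neighbours in $D'$, so its indegree takes at least three values. The map is then not surjective.
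\end{proof}

\begin{ex}\label{cyclic}
For a chain $B$, cut $B$ after each entry that is at least $3$. If the pieces have lengths $l_1,\dots,l_m$, put
\[
\kappa(B)=(l_1+1)\cdots(l_m+1),\qquad\kappa(\emptyset)=1 .
\]
Thus $\kappa(B)$ counts the vectors $\epsilon\in\{0,1\}^s$ with $\epsilon_u\le\epsilon_{u+1}$ whenever $u<s$ and $b_u=2$. We write $B'$ for $B$ without its first entry.

Suppose that $\Gamma$ is a chain. The vectors $c$ of Theorem \ref{rankone} are those whose non-zero entries read $-1,1,-1,\dots,-1$, with $-1$ occurring only at the ends or where $b_i\ge3$. This recovers \cite[Theorems 3.6 and 3.7]{NY}. Recording the directions of the edges by $\epsilon$, we see that there are exactly $\kappa(\Gamma')$ such vectors.
\end{ex}

\section{Ulrich modules for nearly Gorenstein cases}\label{nearly}

The ring $R$ is \emph{nearly Gorenstein} if the trace ideal of $\omega_R$ contains $\fkm$. By \cite[Theorem 4.2]{MOWY}, this is equivalent to $w_i\le0$ for all $i$. Let $\Gamma_0$ be the subgraph of curves with $w_i=0$. As $\sum z_iw_i=-2$, in the nearly Gorenstein case $\Gamma_0$ misses one or two vertices.

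\subsection{Reduction to sheaves on the exceptional curves}
For the moment $R$ is any rational singularity. For a subgraph $B\subset\Gamma$, let $\cC(B)$ consist of the sheaves $C\in\cN$ supported on $B$ such that $\Hom(C,\cO_{E_i}(-1))=0$ whenever $b_i=2$. Let $\sfn(B)$ be the number of its indecomposable objects.

The function $\sfn$ is monotone under inclusion and additive over connected components. It depends only on the formal neighbourhood of $B$. For connected $B$, it can therefore be computed on the resolution of the rational singularity obtained by contracting $B$.

Let $\cV$ be the category of bundles $\cG$ with $H^1(\cG)=H^1(\cG^\vee)=0$. The next lemma uses a standard argument from tilting theory.

\begin{lem}\label{bijection}
The functor $\sfC$ induces a bijection from the indecomposable objects of $\cV$ other than $\cO_X,\wt M_1,\dots,\wt M_r$ to the indecomposable objects of $\cN$.
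\end{lem}

\begin{proof}
For $\cG\in\cV$, the functor $\Ext^1(\cG,-)$ vanishes on generated sheaves. Hence $\sfC\colon\cV\to\cN$ is full. By Theorem \ref{full}, the indecomposable objects sent to zero are the listed ones. Since indecomposable objects have local endomorphism rings, it remains to show that every $C\in\cN$ is in the image.

Choose a surjection $\cP^0\to C$, and a surjection from $\cP^1$ to the kernel of $\sfC(\cP^0)\to C$, where $\cP^0$ and $\cP^1$ are sums of $\cP_i$'s. The second map lifts to $\cP^1\to\cP^0$. Generators of $H^0((\cP^1)^\vee)$ embed $\cP^1$ as a subbundle of some $\cO_X^{\oplus a}$. Define a bundle $\cG$ by
\[
0\to\cP^1\to\cP^0\oplus\cO_X^{\oplus a}\to\cG\to0 .
\]
This sequence and its dual show that $\cG\in\cV$. The universal property of $\sfC$ gives $\sfC(\cG)=C$.
\end{proof}

Let $\cW\subset\cV$ consist of the bundles whose restrictions to all $(-2)$-curves are generated. For $\cG\in\cV$ this condition means that $\sfC(\cG)\in\cC(\Gamma)$. By Lemma \ref{generated}, it also means that $\cG\otimes\omega_X$ is full. Therefore
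\begin{equation}\label{nW}
\sfn(\Gamma)+r+1=\#\{M\text{ indecomposable MCM}\mid H^1(\wt M\otimes\omega_X^{-1})=0\}.
\end{equation}
If $e\le3$, then $K_X\cdot Z=e-2\le1$, so $\omega_X$ is $\cO_X$ or some $\wt M_i$. In that case $H^1(\omega_X^{-1})=0$, and \eqref{nW} counts all indecomposable MCM modules.

\begin{thm}\label{reduction}
If $R$ is nearly Gorenstein, then $\sfN(R)=r+\sfn(\Gamma_0)$. More precisely, $M\mapsto\sfC(\wt M\otimes\omega_X^{-1})$ sends exactly $r$ indecomposable Ulrich modules to zero, and maps the others bijectively to the indecomposable objects of $\cC(\Gamma_0)$.
\end{thm}

\begin{proof}
Put $\cG=\wt M\otimes\omega_X^{-1}$. By Proposition \ref{acyclic}, $M$ is Ulrich if and only if $H^1(\cG\otimes\Lambda)=0$. This implies $\cG\in\cW$, because $\Lambda^{-1}$ is generated. By duality on $Z$, the Ulrich modules thus correspond to the $\cG\in\cW$ with $\Hom(\cG,\cO_Z)=0$. The bundle $\cO_X$ is not among them.

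Let $\cG\not\cong\cO_X$ be indecomposable in $\cW$. Since $H^1(\cG^\vee(-Z))=0$, every map $\cG\to\cO_Z$ lifts to $\cG\to\cO_X$. If the given map were non-zero on global sections, the lift would be a split surjection. Hence $\Hom(\cG,\cO_Z)=\Hom(C,\cO_Z)$, where $C=\sfC(\cG)$. This group vanishes if and only if $H^1(C\otimes\Lambda)=0$.

Let $m_i$ be the length of $C$ at the generic point of $E_i$. If $H^1(C\otimes\Lambda)=0$, then $\sum m_iw_i=\chi(C\otimes\Lambda)\ge0$, so $C$ is supported on $\Gamma_0$. Conversely, $\Lambda$ is trivial on every cycle supported on $\Gamma_0$, so $H^1(C\otimes\Lambda)=H^1(C)=0$ for such $C$. Now apply Lemma \ref{bijection}.
\end{proof}

\subsection{Finiteness}\label{finiteness}
For a weighted graph $B$, let $\overline B$ be obtained by replacing each $b_i$ by $\min(b_i,3)$.

\begin{thm}\label{finite}
For a connected subgraph $B$ of the graph of a rational singularity, $\sfn(B)$ is finite if and only if $\overline B$ is a quotient graph. Consequently, a nearly Gorenstein $R$ has finitely many indecomposable Ulrich modules if and only if all components of $\overline{\Gamma_0}$ are quotient graphs.
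\end{thm}

\begin{proof}
By Theorem \ref{reduction}, only the first assertion needs proof. We may assume $B=\Gamma$.

\emph{Step 1: $\overline B$ is a quotient graph.}
Realize $X$ by an analytic neighbourhood of $B$. At a general point of a curve $E_i$ with $b_i>3$, take coordinates $(s,t)$ with $E_i=\{t=0\}$. Cut out the part over a small $s$-disc, and glue in a bidisc with coordinates $(s,st)$. The resulting surface receives a map from $X$, and in it $E_i^2$ is larger by one.

Repeating this, we obtain $\phi\colon X\to\overline X$, where $\overline X$ has the graph $\overline B$. The map $\phi$ identifies the exceptional curves, and it is a local isomorphism at all but finitely many of their points. By Grauert's contraction theorem, $\overline X$ resolves a quotient singularity. So $\sfn(\overline B)$ is finite by \eqref{nW}.

On $\cN$, the functor $\phi_*$ preserves coherence, cohomology and the sheaves $\cO_{E_i}(-1)$. It is also fully faithful. Indeed, a map $\phi_*C\to\phi_*C'$ is $\cO_X$-linear outside finitely many points, and hence everywhere, as $C'$ has no non-zero subsheaf of finite length. Thus $\sfn(B)\le\sfn(\overline B)$.

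\emph{Step 2: $B$ is neither a chain nor a star with three legs.}
Then $B$ contains a subtree $T$ of shape $\wt D_n$ with $n\ge4$. Some inner vertex $v$ of $T$ has $b_v\ge3$. Otherwise the cycle with coefficient $1$ at the four ends and $2$ at the inner vertices would have $\chi=0$.

Orient $T$ away from $v$. Take a representation $(V_i,\varphi_{ij})$ with $\CC^2$ at the inner vertices, identity maps between them, and surjections onto $\CC$ at the four ends. Fix bases of the fibres of $\cO_{E_v}(-1)$ at the intersection points. Let
\[
C\subset\bigl(V_v\otimes\cO_{E_v}(-1)\bigr)\oplus\bigoplus_{i\in T,\ i\ne v}V_i\otimes\cO_{E_i}
\]
consist of the local sections $(s_i)$ with $s_j=\varphi_{ij}s_i$ at $E_i\cap E_j$ for each arrow $i\to j$. Then $H^0(C)=0$ and $\chi(C)=0$.

The torsion-free quotient of $C|_{E_i}$ is the displayed summand. Hence $C\in\cC(B)$, and $C$ determines the representation up to isomorphism. Varying the cross-ratio of the four kernels gives infinitely many objects with the same generic lengths. So $\sfn(B)=\infty$.

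\emph{Step 3: $B=\langle b;B_1,B_2,B_3\rangle$ and $\overline B$ is not a quotient graph.}
After renumbering, $\det\overline{B_j}\ge q_j$, where $(q_1,q_2,q_3)$ is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Let $A_j\subset\mathbb R/\ZZ$ be the set of weights of the line bundles $\ell$ near $B_j$ with $H^1(\ell)=H^1(\ell^{-1})=0$. It is stable under negation. We claim that, after shortening the legs, there is a subset $J_j\subset A_j$ with $q_j$ elements which contains $0$ and cuts the circle into arcs of length at most $\rho_j$.

If $B_j$ begins with $[2^{q_j-1}]$, we shorten it to this chain and take $J_j=\frac1{q_j}\ZZ/\ZZ$. Otherwise the index $l$ of \eqref{block} is less than $q_j$. The $l+1$ elements $i_0/\alpha_j,\dots,i_l/\alpha_j$ of $A_j$ already give short enough arcs, so it suffices to show that $\#A_j\ge q_j$.

Consider the vectors $c$ with $|c(I)|\le1$ for all intervals $I$, and with $c_u\ge0$ on the $(-2)$-curves. These are the line bundles in the category $\cW$ of the leg, so they give distinct elements of $A_j$. If only one entry of $B_j$ exceeds $2$, their number is $\det\overline{B_j}$, by the remark after \eqref{nW} applied to $\overline{B_j}$. If two entries exceed $2$, then seven such vectors are supported on these two. This proves the claim.

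Let $\XX'$ be the weighted projective line of type $(q_1,q_2,q_3)$ with the same marked points as $\XX$. It is the orbifold quotient of an elliptic curve by a cyclic group. Take the direct images of non-trivial line bundles of degree zero lying in distinct orbits. They form an infinite family of bundles $\cE'$ on $\XX'$ of a fixed rank, with
\[
H^0(\cE')=H^1(\cE')=0,\qquad\cE'\omega_{\XX'}\cong\cE',
\]
and with no non-zero maps between distinct members.

A bundle $\cE$ on $\XX$ amounts to a bundle on $E_0$ together with increasing chains of lattices $\cE_j(t)$ at the points $p_j$. Here $t\in\frac1{\alpha_j}\ZZ$, and $\cE_j(t)$ is the stalk of the direct image of $\cE(tp_j)$. Let $f_j\colon\frac1{\alpha_j}\ZZ\to\frac1{q_j}\ZZ$ be the function with $f_j(0)=0$ such that $f_j(t)-f_j(t-1/\alpha_j)$ is $1/q_j$ for $t\in J_j$ modulo $\ZZ$, and is $0$ otherwise. Setting $\cE_j(t)=\cE'_j(f_j(t))$ defines a fully faithful functor $\cE'\mapsto\cE$, and the weights of $\cE$ lie in $A_j$.

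The bundles $\cE$ and $\cE\omega_\XX$ have the same direct images on $E_0$ as $\cE'$ and $\cE'\omega_{\XX'}$. So $H^1(\cE)=H^1(\cE^\vee)=0$. Furthermore, $f_j(t+\rho_j)\ge f_j(t)+1/q_j$ and $b-3\ge-1$. Hence $\cE L$ contains the bundle attached to $\cE'\omega_{\XX'}^{-1}\cong\cE'$, and we obtain an injection $\cE\to\cE L$. It follows that, for all $n\ge0$ and distinct members $\cE,\cE_1$ of the family,
\begin{equation}\label{vanish}
H^1(\cE L^n)=H^1(\cE^\vee L^n)=0,\qquad\Hom(\cE L^n,\cE_1)=0 .
\end{equation}

As $\XX$ is a curve, $\cE$ lifts to all its infinitesimal neighbourhoods, and hence to a bundle $\cH$ on $\cY$. By \eqref{vanish} and the theorem on formal functions, $H^1(\cH)=H^1(\cH^\vee)=0$. The restrictions $\cH|_U$ are pairwise non-isomorphic. Indeed, an isomorphism or its inverse would have order $-n\le0$ along $\XX$, and its leading term would contradict \eqref{vanish}.

Extend $\cH$ from the complement of the legs to a bundle $\cG$ on $X$ which is, near each leg, a sum of line bundles as in the definition of $A_j$. For $\cG$ and $\cG^\vee$, the sheaf $R^1g_*$ vanishes, and $g_*$ is reflexive by Theorem \ref{full}(2). Thus $\cG\in\cV$.

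If $\cG\notin\cW$, it maps onto $\cO_{E_i}(-1)$ for some $(-2)$-curve, and we replace it by the kernel $\cG_1$. Since $\cG_1^\vee/\cG^\vee\cong\cO_{E_i}(-1)$, we remain in $\cV$. The process stops, because the generic lengths of $\sfC(\cG)$ decrease, and it does not change $\cG|_U$. So $\cW$ has infinitely many objects of a fixed rank, and $\sfn(B)=\infty$ by \eqref{nW}.
\end{proof}

\begin{ex}
(1) For the triple point $\langle2;[2],[3],[2^n]\rangle$ with $n\ge3$, the components of $\Gamma_0$ are $[2]$ and $\langle2;[2],[3],[2^{n-2}]\rangle$. Hence $\sfN(R)$ is finite if and only if $n\le6$, whereas $R$ is a quotient singularity only for $n\le4$. In particular, \cite[Question 1.10]{KT} has a negative answer.

(2) Let $\Gamma$ consist of a curve of self-intersection $1-n$ and $n\ge3$ further curves meeting it. Then $R$ is nearly Gorenstein and $\Gamma_0$ consists of the $n$ outer vertices. So $\sfN(R)$ is finite for every $n$.
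\end{ex}

\section{Number of Ulrich modules for quotient cases}\label{quotient}

We use $\kappa(B)$ and $B'$ from Example \ref{cyclic}. Consider the Dynkin diagram with arms of $1$, $u-1$ and $v-1$ vertices attached to a central vertex. Let $\Phi(u,v)$ be the number of its positive roots with non-zero central coefficient. Then $\Phi$ is symmetric, and
\[
\Phi(2,v)=4v+\tbinom v2,\qquad\Phi(3,3)=29,\qquad\Phi(3,4)=53,\qquad\Phi(3,5)=106 .
\]

\begin{thm}\label{count}
Let $R$ be a quotient surface singularity. The following cases cover all possibilities.
\begin{enumerate}
\item If $\Gamma$ is a chain, then $\sfN(R)=\kappa(\Gamma')$.
\item If $\Gamma=\langle b;[2],B_2,B_3\rangle$ with $b\ge3$, then
\[
\sfN(R)=\begin{cases}\Phi(\kappa(B_2),\kappa(B_3))&(b\ge4),\\ \Phi(\kappa(B_2),\kappa(B_3))-\kappa(B_2')\kappa(B_3')&(b=3).\end{cases}
\]
\item Let $\Gamma=\langle2;[2],[2],[2^k,a,B]\rangle$, where $k\ge0$, and either $a\ge3$, or $a=2$ and $B=\emptyset$. Put $v=\kappa(B)$. Put $v_0=1$ if $a=2$, $v_0=\kappa(B')$ if $a=3$ and $B\neq\emptyset$, and $v_0=0$ otherwise. Then
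\[
\sfN(R)=(k+1)v^2+\tbinom v2+4v-v_0 .
\]
\item For the remaining graphs $\langle2;[2],B_2,B_3\rangle$, the number $\sfN(R)$ is as follows.
\[
\begin{array}{c|cccccc}
B_2\backslash B_3&[3],[4],[5]&[2^2]&[2^3]&[2^4]&[2,3]&[3,2]\\\hline
{}[2,2]&8&6&7&8&11&30\\
{}[3]&6&8&13&22&9&15
\end{array}
\]
\end{enumerate}
\end{thm}

Part (1) is Example \ref{cyclic}. We prove the other parts after recording a consequence.

\begin{cor}\label{bound}
A non-cyclic quotient singularity satisfies $\sfN(R)\le2^{r-1}+\binom{2^{r-3}}2$. Equality holds if and only if $b\ge4$, two legs have length one, and all entries of the remaining leg except possibly the last are at least $3$.
\end{cor}

\begin{proof}
The bound is $\Phi(2,2^{r-3})$, which equals $9,22,60,184,624$ for $r=4,\dots,8$. A chain of length $s$ has $\kappa\le2^s$, with equality exactly when all entries before the last are at least $3$. This settles case (2) when two legs have length one. Otherwise in case (2), either $r\ge6$ and $\sfN(R)\le53$, or $r=8$ and $\sfN(R)\le106$.

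In case (3) we have $v\le2^{-k}V$ with $V=2^{r-4}$. Hence $\sfN(R)\le V^2+\binom V2+4V<\Phi(2,2V)$. Case (4) is read off from the table.
\end{proof}

\subsection{Graded modules}
Let $R$ be a non-cyclic quotient singularity. Then $R$ is the completion of $\bigoplus_nH^0(L^n)$, and $\cY$ is obtained from the total space of $L^{-1}$ \cite{Pin}. The indecomposable MCM modules are modules of covariants, and their gradings are unique up to shift \cite[Chapters 10 and 15]{Yos}. They are therefore the modules $M(\cE)=\prod_nH^0(\cE L^n)$, where $\cE$ is an indecomposable bundle on $\XX$, determined up to twisting by powers of $L$.

The canonical dual of $M(\cE)$ is $M(\cE^\vee\omega_\XX)$. It is Ulrich if $M(\cE)$ is, by Proposition \ref{acyclic} applied to $\cF^\vee\otimes\Lambda$. Since $\deg\omega_\XX<0$, an indecomposable bundle on $\XX$ is stable \cite[Section 5]{GL}. In particular, its $H^0$ and $H^1$ are not both non-zero.

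Call a line bundle $\ell$ near a leg \emph{allowed} if $\ell(-Z)$ is full and $H^1(\ell)=0$. By \eqref{interval}, this means that
\begin{equation}\label{allowed}
-1\le c(I)\le w(I)+1\ \text{ for all intervals $I$},\qquad c_u\ge0\ \text{ if }d_u=0 .
\end{equation}
Distinct allowed bundles have distinct weights. Let $W_j$ be the set of these weights for $B_j$, and let $z$ be the coefficient of $E_0$ in $Z$.

\begin{lem}\label{lattice}
Let $\cH$ be a bundle on $\cY$ with weights in the sets $W_j$, such that $\cH|_{z\XX}$ has no cohomology. Then $H^0(U,\cH)$ is Ulrich. Every Ulrich module arises from a unique such $\cH$ which is \emph{normalized}, in the sense that the direct image of $\cH|_\XX L^z$ on $E_0$ is generated.
\end{lem}

\begin{proof}
Bundles $\cH$ with weights in the $W_j$ correspond to bundles $\cF$ on $X$ that are sums of allowed line bundles near the legs. These include $\wt M(Z)$ for every Ulrich module $M$. The sheaves $g_*\cF$ and $g_*(\cF(-Z))$ are reflexive and correspond to $\cH$ and $\cH(-z\XX)$, and the higher direct images vanish. So $\cF|_Z$ and $\cH|_{z\XX}$ have the same cohomology.

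The direct image of $\cH|_\XX L^z$ is $\cF(-Z)|_{E_0}$, since both are the torsion-free quotient of the restriction of $g_*(\cF(-Z))$ to the central curve. Now apply Proposition \ref{acyclic}.
\end{proof}

If $M(\cE)$ is Ulrich, its normalized $\cH$ is graded. So it has the form $\bigoplus_n\cE^{\le n}L^n$ for an increasing filtration of $\cE$ by subbundles, and
\begin{equation}\label{layers}
\cH|_\XX=\bigoplus_n\cE_n,\qquad\cE_n=(\cE^{\le n}/\cE^{\le n-1})L^n .
\end{equation}
We twist $\cE$ so that the first non-zero step is $\cE_0\subset\cE$.

\begin{proof}[Proof of Theorem \ref{count}(2)]
Here $Z$ is reduced, and $w=(0,\dots,0,-1)$ on each leg $B$. By \eqref{allowed}, the numbers $\epsilon_u=-(c_u+\dots+c_s)$ form one of the $\kappa(B)$ vectors of Example \ref{cyclic}. The corresponding weight is $\sum\epsilon_u(i_{u-1}-i_u)/\alpha$. With $l$ as in \eqref{block}, we get
\[
W=\{h\rho+\eta\mid0\le h\le l,\ \eta\in H\}\quad\text{for some }H\subset[0,1-l\rho)\subset[0,\rho).
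\]
For $\nu=h\rho+\eta\in W$, this gives the following.
\begin{itemize}
\item[(a)] If $\nu\ge\rho$, then $\nu-\rho\in W$.
\item[(b)] If $h<l$, then $\nu+\rho\in W$. There are $\kappa(B')$ such weights.
\item[(c)] If $h=l$, then $\nu+\rho\ge1$ and $\nu\ge1/2$.
\end{itemize}

Let $\cS$ be the set of indecomposable bundles on $\XX$ with no cohomology and with weights in the $W_j$. A bundle without cohomology has direct image $V\otimes\cO(-1)$, so it amounts to a vector space $V$ with three flags. By Gabriel's theorem, $\#\cS=\Phi(\kappa(B_2),\kappa(B_3))$. For $\cE\in\cS$, the module $M(\cE)$ is Ulrich by Lemma \ref{lattice}, and
\begin{equation}\label{chi}
\chi(\cE L^n)=n(b-3)\rank\cE+\sum_j\sum_\nu\lfloor\nu+n\rho_j\rfloor,
\end{equation}
where $\nu$ runs over the weights at $p_j$ with multiplicity.

Conversely, let $M(\cE)$ be an indecomposable Ulrich module, with $\cE$ as in \eqref{layers}. We show that $\cE\in\cS$. Each $\cE_n$ is a sum of members of $\cS$. As $L$ has a section, $H^0(\cE)=0$. Normalization gives $H^0(\cE_0L)\ne0$, so $\cE$ is the last of its twists without sections.

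Put $\lambda=1$ if $b\ge4$, and $\lambda=1/2$ if $b=3$. Then $\cE_0$ contains a line bundle of degree at least $-\lambda$. For $b\ge4$ any line in $V$ gives one. For $b=3$, some weight of $\cE_0$ is as in (c) by \eqref{chi}, and we take a line in the corresponding member of the flag. By stability, $\cE$ has slope at least $-\lambda$.

Suppose that $H^1(\cE)\ne0$. Then $\cE^\vee\omega_\XX$ has sections, so its last twist without sections is $\cE^\vee\omega_\XX L^{-n}$ with $n\ge1$. Since the canonical dual is Ulrich, this twist also has slope at least $-\lambda$. Adding the two slopes gives $\deg L<2\lambda$. This contradicts
\[
\deg L\ge b-3+\sum1/\alpha_j>b-2 .
\]
Thus $\cE$ has no cohomology. The numbers $\chi(\cE_nL^{-n})\le0$ have sum zero, so they all vanish. By \eqref{chi} and (a), the weights of $\cE$ lie in the $W_j$. Hence $\cE\in\cS$.

It remains to count $\cS$ up to twisting. We count those members that are the last member of $\cS$ in their $L$-orbit. By \eqref{chi}, a member fails to be last exactly when $b=3$ and all its weights are as in (b). Since $\kappa([2]')=1$, these are the indecomposable spaces with two flags, and there are $\kappa(B_2')\kappa(B_3')$ of them.
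\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(3)]
The cycle $Z$ has coefficient $2$ on $E_0$ and on $[2^k]$, and coefficient $1$ elsewhere. We have $L=\cO(-1;\frac12,\frac12,\rho)$ with $\rho=\rho_3$, and $W_1=W_2=\{0,\frac12\}$.

We first compute $W_3$. On the third leg, the non-zero $w_u$ are $w_k=-1$ when $k\ge1$, and $w_{k+1}=1$, $w_s=-1$ when $B\ne\emptyset$. Put $\gamma=i_{k+1}/\alpha=1-(k+1)\rho\le\rho$ and $\sigma=c_{k+1}+\dots+c_s$. As in the preceding proof, there are $v$ choices for $c$ on $B$. The curves beyond $[2^k]$ contribute $\sigma\gamma+\eta$ to the weight, where $\eta\in[0,\gamma)$ depends on this choice. Condition \eqref{allowed} leaves the following possibilities.
\begin{itemize}
\item $\sigma=0$, and $(c_1,\dots,c_k)$ is either zero, or has $c_k=-1$ and at most one other non-zero entry, equal to $1$. The weights are $h\rho+\eta$ with $0\le h\le k$.
\item $\sigma=1$, and $(c_1,\dots,c_k)=(0,\dots,0,-1)$ if $k\ge1$. The weight is $1-\rho+\eta$.
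\item $\sigma=-1$ and $c_1=\dots=c_k=0$. The weight is $1-\gamma+\eta$. The sign condition on $c_{k+1}$ excludes $v_0$ of these.
\end{itemize}
Thus $W_3$ consists of $2v-v_0$ weights $\nu\ge1-\rho$, and a set $W^-$ of $(k+1)v$ weights $\nu<1-\rho$. Exactly $v$ elements of $W^-$ satisfy $\nu\ge1-2\rho$; we call them \emph{high}.

The group has an abelian subgroup of index two, so indecomposable MCM modules have rank at most two. We count the normalized $\cH$. The graded pieces of $\cH|_{2\XX}$ are $(\cE^{\le n}/\cE^{\le n-2})L^n$, and each must have no cohomology.

\emph{Rank one.} We need $\cE=\cO(-1;\nu_1,\nu_2,\nu_3)$ with $\nu_j+\rho_j\ge1$ for exactly one $j$, which we call the type of $\cE$. Normalization means $\nu_3\ge1-2\rho$. This gives $v+v+(2v-v_0)$ modules.

For two such line bundles $\ell,\ell'$, with weights $\nu_j,\nu_j'$, we have
\begin{equation}\label{split}
\Ext^1(\ell'L^{-n},\ell)=0\qquad(n\ge1).
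\end{equation}
Indeed, the direct image of $\ell\,\ell'^{-1}L^n$ has degree $x+y$, where
\[
x=-n+\sum_{j=1}^2\lfloor\nu_j-\nu_j'+n/2\rfloor\ge-1,\qquad y=\lfloor\nu_3-\nu_3'+n\rho\rfloor .
\]
We have $y\ge0$ unless $n=1$ and only $\ell'$ has type $3$. In that case $x=0$ and $y\ge-1$.

\emph{Rank two, $\cE=\cE_0$.} Then $\cE$ is given by three distinct lines in a plane. It has weights $0,\frac12$ at $p_1$ and $p_2$, and distinct weights $\nu,\nu'$ at $p_3$. The condition $\chi(\cE L)=0$ says that $\nu,\nu'\in W^-$. Normalization says that $H^1(\cE L^2(-\mathrm{pt}))=0$. Since this bundle is indecomposable, the condition is equivalent to $\lfloor\nu+2\rho\rfloor+\lfloor\nu'+2\rho\rfloor\ge2$, that is, both weights are high. This gives $\binom v2$ modules.

\emph{Rank two, $\cH|_\XX=\cE_0\oplus\cE_n$ with $n\ge1$.} If $\cE_0L$ and $\cE_n$ have no cohomology, then $\cE$ splits by \eqref{split}. So $n=1$, and the sequence
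\[
0\to\cE_0L\to\cE L\to\cE_1\to0
\]
induces an isomorphism $H^0(\cE_1)\to H^1(\cE_0L)$ of non-zero spaces. As $\cE_0$ and $\cE_1L$ have no cohomology, this forces
\[
\cE_0=\cO(-1;0,0,\nu),\qquad\cE_1=\cO(0;0,0,\nu'),\qquad\nu,\nu'\in W^- .
\]
Normalization says that $\nu$ is high.

For each such pair we have $0<\nu-\nu'+\rho<1$. So $\Ext^1(\cE_1,\cE_0L)$ is one-dimensional, and the section of $\cE_1$ maps it onto the line $H^1(\cE_0L)$. Hence the pair gives exactly one $\cH$. It is indecomposable, since $\cE_0$ is not in the rank one list. This gives $(k+1)v^2$ modules, and the formula follows by adding the three counts.
\end{proof}

\subsection{The remaining graphs}
For an indecomposable MCM module $M$ over $R=\CC[[x,y]]^G$, the Koszul complex of $x,y$ gives a complex $\tau M\to\theta M\to M$. It is the Auslander--Reiten sequence if $M\not\cong R$, and the fundamental sequence if $M\cong R$. For an indecomposable MCM module $N$, the functor $\Hom(N,-)$ makes it exact, except for a cokernel $\CC$ on the right when $N\cong M$ \cite[Chapters 10 and 11]{Yos}.

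Put $\delta(M)=e\rank M-\mu(M)$. Let $[\,\cdot\,]$ denote the truth value of a statement.

\begin{lem}\label{mesh}
The function $\delta$ is the unique additive function with $\delta(R)=e-1$ such that, for all indecomposable $M$,
\[
\delta(M)+\delta(\tau M)-\delta(\theta M)=e\,[M\cong R]-\sum_id_i\,[M\cong M_i].
\]
\end{lem}

\begin{proof}
Let $\cK$ be the kernel of the map $\cO_X^{\oplus(e+1)}\to\cO_X(-Z)$ given by generators of $\fkm$. Then $H^1(\cK)=0$ and $\chi(\cK|_Z)=0$, so $\cK$ is acyclic on $Z$. The restriction $\cK|_{E_i}$ has degree $-d_i$ and no positive summand. The proof of Theorem \ref{resolution} therefore gives $\cK\cong\bigoplus\cP_i^{\oplus d_i}$.

Taking sections over $U$, we obtain an exact sequence
\[
0\to\bigoplus_i\Hom(M_i,N)^{\oplus d_i}\to N^{\oplus(e+1)}\to N\to N/\fkm N\to0,
\]
functorial in the MCM module $N$. Apply it to $\tau M\to\theta M\to M$ and take Euler characteristics. This gives the formula.

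The difference of two solutions is a linear form on class functions that vanishes on the ideal generated by $g\mapsto\det(1-g)$. Since $G$ acts freely outside the origin, such a form is a multiple of the rank. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(4)]
If $B_3\ne[3,2]$, computing $Z$ shows that $R$ is nearly Gorenstein, and Theorem \ref{reduction} applies. By \eqref{nW}, a graph of $(-2)$-curves has $\sfn=0$, which settles $E_6$, $E_7$ and $E_8$.

For $[2^{s-1},a]$ with $a\ge3$, there are $2s+1$ line bundles in $\cW$ by \eqref{interval}, so $\sfn=s$. The triple points $\langle2;[2],[2],[3]\rangle$ and $\langle2;[2],[3],[2,2]\rangle$ are the quotients by the groups $\mathbb D_{5,3}$ and $\mathbb T_3$. These have $12$ and $21$ irreducible representations (see \cite{IW}), so $\sfn=7$ and $\sfn=15$, respectively. We obtain the following, where $a\in\{3,4,5\}$.
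\[
\begin{array}{l|l|l}
B_2,\ B_3&\text{components of }\Gamma_0&r+\sfn(\Gamma_0)\\\hline
{}[3],\ [a]&[2],\ [3],\ [a]&4+2\\
{}[2,2],\ [a]&[2],\ [2,2,a]&5+3\\
{}[3],\ [2,3]&[3],\ [2,2,3]&5+4\\
{}[2,2],\ [2,3]&[2^4,3]&6+5\\
{}[3],\ [2^3]&[2],\ \langle2;[2],[2],[3]\rangle&6+7\\
{}[3],\ [2^4]&[2],\ \langle2;[2],[3],[2,2]\rangle&7+15
\end{array}
\]

Now let $B_3=[3,2]$. Then $G$ is generated by the binary icosahedral group and the scalar $2m$-th roots of unity. Here $(m,e)=(13,3)$ for $B_2=[2,2]$, and $(m,e)=(23,4)$ for $B_2=[3]$. We label the irreducible representations $V$ of the binary icosahedral group by their dimensions. The McKay graph is the path $1,2,3,4,5,6,4',2'$, with $3'$ joined to $6$.

Let $M(V,j)$ be the module of $V$-covariants in degrees congruent to $j$ modulo $2m$. The degree $j$ is odd for $V=2,4,6,2'$ and even otherwise. Then $\tau M(V,j)=M(V,j-2)$, and $\theta M(V,j)$ is the sum of the $M(V',j-1)$ over the neighbours $V'$ of $V$.

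A line bundle of degree $t$ on $\XX$ gives $M(1,60t)$. Hence the $M_i$ of rank one are the $M(1,j)$ with $j=12,20,24,30$. All non-zero $d_i$ equal $1$. They occur at $M(1,12)$, also at $M(1,20)$ when $m=23$, and at one module of rank two with determinant $M(1,14)$. The latter is therefore $M(2,7)$ or $M(2',7)$, and it has $\delta=2e-4$.

A non-free module of rank one other than the $M_i$ needs at least three generators, by Theorem \ref{full}. So Lemma \ref{mesh} gives
\[
\delta(M(2,7))=\delta(M(1,6))+\delta(M(1,8))\le2e-6 .
\]
Thus the special module in question is $M(2',7)$.

The following table lists $\delta(M(V,j))$, one digit for each $j$ of the appropriate parity, in increasing order with $0\le j<2m$.
\[
\begin{array}{c|l|l}
V&m=13&m=23\\\hline
1&\mathtt{2010001000101}&\mathtt{31101021002020021010111}\\
2&\mathtt{2110021001110}&\mathtt{42111331032220231111220}\\
3&\mathtt{0311022101120}&\mathtt{15221443133422233212231}\\
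4&\mathtt{1311222111210}&\mathtt{25324543435424334223322}\\
5&\mathtt{1131322221211}&\mathtt{32635554645544534433423}\\
6&\mathtt{1133322322112}&\mathtt{33666557665565544544334}\\
3'&\mathtt{1012120211101}&\mathtt{21242414333233231322212}\\
4'&\mathtt{1103212122011}&\mathtt{23155244453344333243132}\\
2'&\mathtt{1002011020010}&\mathtt{21041131321222121130120}
\end{array}
\]
Substitution shows that these numbers satisfy the equations of Lemma \ref{mesh}, so they are the values of $\delta$. The two columns contain $30$ and $15$ zeros, respectively.
\end{proof}

\section{Further topics}\label{further}

A complete normal surface singularity over $\CC$ that has minimal multiplicity and is not rational has infinitely many indecomposable Ulrich modules \cite[Theorem A]{KT}. Theorem \ref{finite} therefore decides finiteness for all nearly Gorenstein normal surface singularities of minimal multiplicity. The results of Section \ref{rational} need no nearly Gorenstein hypothesis, but we have not removed it from the finiteness criterion.

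\begin{que}
For an arbitrary rational surface singularity, which condition on the dual graph, if any, is equivalent to the finiteness of $\sfN(R)$?
\end{que}

\end{document}
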